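\documentclass[10pt]{amsart}

\title[A pencil proof of congruences on KGW]{A pencil proof of Gu\'er\'e's congruences \\ on K-theoretic Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\aA}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\tr}{tr}

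\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\begin{abstract}
Gu\'er\'e expressed the K-theoretic Gromov--Witten invariants of a loop hypersurface, equivariant under a finite cyclic group, as values at roots of unity of twisted invariants of the projective space.
We give a short proof of this theorem, by deforming the product of the hypersurface with a vector space into a vector bundle over the projective space.
The proof does not use localization under a finite group, and it needs no bound on the degree.
Thus the congruences modulo $41$ for the quintic threefold hold up to genus $19$ in every degree.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

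\section{Introduction}
K-theoretic Gromov--Witten (KGW) invariants were introduced by Givental and Lee \cite{Givental,Lee}.
They are Euler characteristics on moduli spaces of stable maps, taken against the virtual structure sheaf of the obstruction theory of \cite{BF}, and so they are integers.
When the target is a projective space, torus localization \cite{GP} reduces them in every genus to Euler characteristics on moduli spaces of curves.
A hypersurface such as the quintic threefold has no torus action, and in positive genus the usual quantum Lefschetz principle does not relate its invariants to those of the ambient space.

Gu\'er\'e \cite{Guere} found that a finite group of symmetries is enough to restore such a relation.
He considers the loop hypersurface
$$X = \left\lbrace W=0 \right\rbrace \subset \PP^N, \qquad W = x_0^{d-1}x_1+\dotsb+x_N^{d-1}x_0,$$
with a diagonal automorphism $h$ of order $q$.
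The torus-equivariant KGW invariants of $\PP^N$ twisted by $\cO(d)$ are rational functions on the torus.
His main theorem \cite[Theorem 2.6]{Guere} says that their values at $h$ are the traces of $h$ on the KGW invariants of $X$, provided that the genus $g$ and the degree $\beta$ satisfy
\begin{equation}\label{old bounds}
2g<p-1 \quad \textrm{and} \quad \beta<q,
\end{equation}
with $p$ the largest prime factor of $q$.
For $q$ prime, these traces determine the non-equivariant invariants modulo $q$, see \cite[Corollary 2.9]{Guere}.

The proof in \cite{Guere} takes place on the locus of stable maps fixed by $h$.
The bounds \eqref{old bounds} and a result on automorphisms of stable curves \cite{LiuXu} control the shape of these maps.
The virtual structure sheaves of $X$ and of $\PP^N$ are then localized under the finite group, the obstruction theories of the two fixed loci are compared, and a second localization leads from the finite group to the torus.

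In this paper, we prove the theorem without looking at the stable maps fixed by $h$.
Let $V$ be the vector space spanned by $x_0^d,\dotsc,x_N^d$ and consider the pencil
$$Y_s = \left\lbrace (x,v) \in \PP^N \times V ~:~ (1-s)\, W(x)+s\, v(x)=0 \right\rbrace, \qquad s \in \aA^1.$$
All its members are smooth and preserved by $h$.
The member $Y_0$ is $X \times V$, whereas $Y_1$ is a vector bundle over $\PP^N$, on which the whole torus acts.
Deformation invariance therefore gives the desired formula in any genus and degree, except that both sides are multiplied by $\lambda_{-1}(\EE \otimes V^\vee)$, where $\EE$ is the Hodge bundle (Proposition \ref{pencil}).
This factor comes from the moduli space of curves.
We can divide by it because the eigenvalues of $h$ on $V$ have order $q$, and no automorphism of a stable curve of small genus has such an eigenvalue on $\EE$ (Proposition \ref{Hodge}).

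The outcome is Theorem \ref{main}, in which \eqref{old bounds} is replaced by the weaker condition
$$2g<\varphi(q),$$
where $\varphi$ is Euler's totient function.
For the quintic threefold and $q=41$, this removes the restriction to degrees at most $40$.

Two earlier works are close to Proposition \ref{pencil}.
The idea of passing to the smooth total space of a family of hypersurfaces, at the price of a Hodge class, is Gu\'er\'e's regular specialization \cite{GuereHodge}.
Moreover, Oh and Thomas \cite{OT} prove the relation $\iota_*(e(E_1) \cap [\mathbf{M}]^\vir) = e(E_0) \cap [\mathbf{P}]^\vir$ in Chow groups, for quasi-smooth derived stacks $\iota \colon \mathbf{M} \subset \mathbf{P}$ such that $\mathbf{M}$ is cut out by a section of a complex $[E_0 \to E_1]$.
Proposition \ref{pencil} can be read as an equivariant K-theoretic instance of this relation, with $E_1=\EE^\vee \otimes V$.
We use neither result.
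What we add is the proof by a pencil, and the observation that this choice of $E_1$ yields a factor which is invertible at $h$.

\medskip

\noindent
\textbf{Notations.}
The base field is $\CC$.
For a diagonalizable group $G$ acting on a Deligne--Mumford (DM) stack $Z$, we write $G_0(G,Z)$ and $K^0(G,Z)$ for the Grothendieck groups of equivariant coherent sheaves and of equivariant vector bundles.
They are modules over the representation ring $R(G)$, whose complexification is the ring of functions on $G$, and $\tr_h \colon R(G) \to \CC$ is the evaluation at $h \in G$.
A subscript $h$ on a module means that we complexify it and localize at the maximal ideal of $h$.
For a torus $T$, the subscript $\gen$ means that we tensor over $R(T)$ with the field $\CC(T)$ of rational functions.
Hence, for $h \in H \subset T$, we have natural maps
$$G_0(T,Z)_\gen \longleftarrow G_0(T,Z)_h \longrightarrow G_0(H,Z)_h.$$
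We write $f_!$ for a proper push-forward, $\chi^G$ for the equivariant Euler characteristic, and $\lambda_{-z}(E):=\sum_k (-z)^k \Lambda^k E$ for a vector bundle $E$.
The stack of prestable curves is $\fM_{g,n}$, the universal curve and the universal map are $\pi$ and $f$, and $\EE:=(R^1\pi_*\cO)^\vee$.

We rely on two standard properties of virtual structure sheaves.
In both, $Z$ is a separated DM stack of finite type, and obstruction theories are equivariant and have global resolutions, as is the case for stable maps.
\begin{itemize}
\item \emph{Base change}, see \cite[Proposition 3]{Lee}, or \cite[Section 2]{Qu} applied to quotient stacks.
Let $Z \to B$ carry a relative perfect obstruction theory and let $b \colon B' \hookrightarrow B$ be a closed embedding of smooth Artin stacks.
Then $b^!\cO^\vir_Z$ is the virtual structure sheaf of the induced obstruction theory on $Z \times_B B'$.
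\item \emph{Torus localization}, see \cite{GP}, \cite[Section 3]{Qu}, and \cite[Theorem 5.13]{KS}.\footnote{These references take $T=\CC^*$ and the proof is the same for any torus. For identities pushed forward to a point or to $\Mbar_{g,n}$, which are all that Section \ref{KGW} needs, the general case also follows by restricting to generic one-parameter subgroups, whose union is Zariski dense.}
Let a torus $T$ act on $Z$, with fixed locus $\iota \colon Z^T \hookrightarrow Z$.
The fixed part of a perfect obstruction theory on $Z$ defines $\cO^\vir_{Z^T}$, the dual of its moving part is the virtual normal bundle $N^\vir$, and
\begin{equation}\label{loc}
\cO^\vir_Z = \iota_! \left( \frac{\cO^\vir_{Z^T}}{\lambda_{-1}({N^\vir}^\vee)} \right) \in G_0(T,Z)_\gen.
\end{equation}
\end{itemize}

\section{Quantum Lefschetz theorem via a pencil}\label{QL}
The argument is no harder for the zero locus of a section of a vector bundle than for a loop hypersurface, so we give it in this generality.

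\subsection{Twisted virtual structure sheaf}\label{setting}
Let $P$ be a smooth projective variety with an action of a torus $T$, and let $\cN$ be a $T$-equivariant vector bundle on $P$.
Replacing $T$ by $T \times \CC^*$ if necessary, we assume that $T$ contains the group of \emph{dilations}, which acts trivially on $P$ and with weight one on the fibers of $\cN$.
We fix
\begin{itemize}
\item a section $W$ of $\cN$, transverse to the zero section, with zero locus $X \subset P$,
\item a closed subgroup $H \subset T$ leaving $W$ invariant,
\item a $T$-stable subspace $V \subset H^0(P,\cN)$ generating $\cN$ at every point.
\end{itemize}
We also fix a genus $g$, a number of markings $n$, and a class $\beta \in H_2(P,\ZZ)$.
For a variety $Y$ over $P$, we denote by $\cM(Y)$ the stack of $n$-marked genus-$g$ stable maps to $Y$ whose projection to $P$ has class $\beta$.
We set $\cM:=\cM(P)$ and write $j \colon \cM(X) \hookrightarrow \cM$ for the inclusion.

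Dilations act with weight one on $\cE:=R\pi_*f^*\cN$.
Its restriction to $\cM^T$ thus has no fixed part, and the following makes sense.

\begin{dfn}
With the notations of \eqref{loc} for $Z=\cM$, the twisted virtual structure sheaf is
$$\cO^\tw := \iota_! \left( \frac{\lambda_{-1}(\iota^*\cE^\vee) \otimes \cO^\vir_{\cM^T}}{\lambda_{-1}({N^\vir}^\vee)} \right) \in G_0(T,\cM)_\gen.$$
\end{dfn}

This is the class $\lambda_{-1}(\cE^\vee) \otimes \cO^\vir_\cM$ `defined after localization' of \cite{Guere}, a K-theoretic version of the formal quintic of \cite{LP}.
It depends neither on $W$ nor on $V$.

\subsection{Deformation to a vector bundle}
A map from a connected nodal curve to $V$ is constant, also in families, so that $\cM(P \times V)=\cM \times V$.
Let $Y \subset P \times V$ be a smooth closed subvariety preserved by a closed subgroup $G \subset T$, for the diagonal action.
We get a closed embedding $i \colon \cM(Y) \hookrightarrow \cM \times V$ and we set
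$$\langle Y \rangle := 0^* i_! \cO^\vir_{\cM(Y)} \in G_0(G,\cM),$$
where $0^*$ is the derived pull-back along the zero section $0 \colon \cM \hookrightarrow \cM \times V$.
This construction commutes with the restriction to subgroups of $G$.

We apply it to the fibers $Y_s$ over $s \in \aA^1$ of
$$\cY := \left\lbrace (x,v,s) \in P \times V \times \aA^1 ~:~ (1-s)\, W(x)+s\, v(x)=0 \right\rbrace.$$
For every $s$, the equation of $Y_s$ is transverse to the zero section of $\cN$.
For $s=0$, this is the assumption on $W$.
For $s \neq 0$, its derivative with respect to $v$ is $s$ times the evaluation map $V \to \cN_x$, which is onto.
Hence $\cY \to \aA^1$ is smooth.
Furthermore, every fiber is preserved by $H$, and
$$Y_0 = X \times V, \qquad Y_1 = \textrm{total space of } \cK:=\ker\left(V \otimes \cO_P \to \cN\right).$$
In particular, $Y_1$ is preserved by $T$.

\begin{pro}\label{pencil}
Let $\eta:=\lambda_{-1}(\EE \otimes V^\vee) \in K^0(T,\cM)$.
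The class $\langle Y_1 \rangle \in G_0(T,\cM)$ satisfies
\begin{align}
\langle Y_1 \rangle & = \eta \otimes j_!\cO^\vir_{\cM(X)} && \textrm{in } G_0(H,\cM), \label{first} \\
\langle Y_1 \rangle & = \eta \otimes \cO^\tw && \textrm{in } G_0(T,\cM)_\gen. \label{second}
\end{align}
\end{pro}

\begin{proof}
First, we have $\langle Y_1 \rangle = \langle Y_0 \rangle$ in $G_0(H,\cM)$ by deformation invariance.
Precisely, since $\cY \to \aA^1$ is smooth, the closed substack $\cM(\cY) \subset \cM \times V \times \aA^1$ has the $H$-equivariant perfect obstruction theory $(R\pi_*f^*T_{\cY/\aA^1})^\vee$ relative to $\fM_{g,n} \times \aA^1$, which induces the usual one on each $\cM(Y_s)$.
By base change, the classes $i_!\cO^\vir_{\cM(Y_s)}$ are the derived restrictions of a single class on $\cM \times V \times \aA^1$.
Such restrictions do not depend on $s$, because the class extends over $\PP^1$ and all points of $\PP^1$ have the same K-class.

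Secondly, we compute $\langle Y_0 \rangle$.
We have $\cM(Y_0)=\cM(X) \times_{\fM_{g,n}} (\fM_{g,n} \times V)$, and the obstruction theory relative to $\fM_{g,n}$ is the direct sum of those of the two factors.
The second factor is smooth over $\fM_{g,n}$, with obstruction bundle $R^1\pi_*\cO \otimes V=\EE^\vee \otimes V$, so it contributes the Koszul class $\eta$ of this bundle.
In other words,
$$\cO^\vir_{\cM(Y_0)} = \eta \otimes \left( \cO^\vir_{\cM(X)} \boxtimes \cO_V \right).$$
Applying $0^*i_!$, we get \eqref{first}.

Finally, we apply \eqref{loc} to $\cM(Y_1)$.
Dilations act with weight one on $V$, so the fixed locus is $\cM^T \times \lbrace 0 \rbrace$.
Along the zero section, the tangent bundle of $Y_1$ is $T_P \oplus \cK$, and dilations act with weight one on $R\pi_*f^*\cK$.
Therefore, the fixed part of the obstruction theory is the same as for $\cM$, and the virtual normal bundle is $N^\vir+R\pi_*f^*\cK$.
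As $0^*0_!$ is the multiplication by $\lambda_{-1}(V^\vee)$, we find
$$\langle Y_1 \rangle = \iota_! \left( \frac{\lambda_{-1}\left((V-R\pi_*f^*\cK)^\vee\right) \otimes \cO^\vir_{\cM^T}}{\lambda_{-1}({N^\vir}^\vee)} \right).$$
The exact sequence $0 \to \cK \to V \otimes \cO_P \to \cN \to 0$ and the equality $R\pi_*\cO=1-\EE^\vee$ give
$$V-R\pi_*f^*\cK = \EE^\vee \otimes V+\cE$$
in K-theory, and \eqref{second} follows from the projection formula.
\end{proof}

\subsection{Inversion of the Hodge factor}
Only finitely many integers $k \geq 1$ satisfy $\varphi(k) \leq 2g$, so we can define the polynomial
$$D(z) := \prod_{\varphi(k) \leq 2g} (1-z^k) \in \ZZ[z].$$
If $q$ divides $k$, then $\varphi(q) \leq \varphi(k)$.
Hence the zeros of $D$ are exactly the roots of unity whose order $q$ satisfies $\varphi(q) \leq 2g$.

\begin{pro}\label{Hodge}
The polynomial $\lambda_{-z}(\EE)$ divides a power of $D(z)$ in $K^0(T,\cM)[z]$.
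\end{pro}

\begin{proof}
We may assume $g \geq 1$.
The Hodge bundle is pulled back along a $T$-invariant morphism $\cM \to \fM_{g,n} \to \cS$, where $\cS=\Mbar_g$ if $g \geq 2$ and $\cS=\Mbar_{1,1}$ if $g=1$.\footnote{For $g=1$, no marking is needed. The morphism to $\Mbar_{1,1}=\PP(4,6)$ is given by the modular forms $c_4$ and $c_6$, which are sections of $\EE^{4}$ and $\EE^{6}$. They do not depend on the local choice of an origin, as we see on the dense locus of smooth curves in $\fM_{1,0}$.}
So it suffices to work in $K^0(\cS)[z]$.

We start with a classical remark: if an automorphism of a stable curve $C$ has an eigenvalue of order $k$ on $H^1(C,\cO_C)$, then $\varphi(k) \leq 2g$.
Indeed, the map $H^1(C,\CC) \to H^1(C,\cO_C)$ is onto, by the normalization sequences and Hodge theory.
Thus the $k$-th cyclotomic polynomial divides the characteristic polynomial of the automorphism on $H^1(C,\QQ)$, whose degree is at most $2g$.

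Let $\rho \colon F \to \cS$ be the bundle of complete flags in $\EE$, so that $\rho^*\EE=L_1+\dotsb+L_g$ is a sum of line bundles in K-theory.
Both $\cS$ and $F$ are quotients of smooth quasi-projective varieties by linear groups, so $K^0=G_0$ for them \cite{Thomason}.
Let $L$ be one of the $L_a$.
We claim that $D(L^{-1})$ is nilpotent in $K^0(F)$.

Take a coherent sheaf $\cF$ on an integral closed substack $Z \subset F$, and a closed point of $Z$.
The stabilizer of this point acts on $L$ by a character of some order $k$, and $\varphi(k) \leq 2g$ by the remark above.
Near this point, $L^k$ descends to the coarse space, so it is trivial on a dense open substack of $Z$.
By excision, $(1-L^{-k}) \otimes \cF$ comes from a closed substack of smaller dimension.
Hence, by d\'evissage, the multiplication by $D(L^{-1})$ lowers the filtration of $G_0(F)$ by the dimension of supports, and $D(L^{-1})^e=0$ for $e=\dim F+1$.

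It follows that $1-zL$ divides $D(z)^e=D(z)^e-D(L^{-1})^e$.
Taking the product over $L_1,\dotsc,L_g$, we get $D(z)^{eg}=\rho^*\lambda_{-z}(\EE) \otimes R(z)$ for some $R(z) \in K^0(F)[z]$.
We conclude by applying $\rho_!$, since $\rho_!1=1$.
\end{proof}

\subsection{Specialization formula}
We now put the two propositions together.

\begin{thm}\label{Lefschetz}
In the setting of Section \ref{setting}, let $h \in H$ be such that no eigenvalue of $h$ on $V$ is a root of unity whose order $k$ satisfies $\varphi(k) \leq 2g$.
\begin{enumerate}
\item There is a class in $G_0(T,\cM)_h$ whose image in $G_0(T,\cM)_\gen$ is $\cO^\tw$ and whose image in $G_0(H,\cM)_h$ is $j_!\cO^\vir_{\cM(X)}$.
\item For every $A \in K^0(T,\cM)$, the rational function $\chi^T(A \otimes \cO^\tw) \in \CC(T)$ is regular at $h$, where it takes the value $\tr_h \chi^H(j^*A \otimes \cO^\vir_{\cM(X)})$.
When $2g-2+n>0$, the same holds for the push-forwards to $\Mbar_{g,n}$ in place of the Euler characteristics, as functions with values in $K^0(\Mbar_{g,n}) \otimes \CC$.
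\end{enumerate}
\end{thm}

\begin{proof}
Write $V^\vee=z_1+\dotsb+z_m$ as a sum of characters of $T$, so that $\eta=\prod_a \lambda_{-z_a}(\EE)$.
By Proposition \ref{Hodge}, there is a class $\theta \in K^0(T,\cM)$ such that $\theta \otimes \eta=r$, where $r \in R(T)$ is a power of $\prod_a D(z_a)$.
Our assumption means that $r(h) \neq 0$.
By Proposition \ref{pencil}, the class
$$r^{-1}\, \theta \otimes \langle Y_1 \rangle \in G_0(T,\cM)_h$$
has the two required images.

Let $S$ be a point or $\Mbar_{g,n}$, with the trivial action.
We tensor this class with $A$ and push it forward to $S$.
The result lies in $G_0(T,S)_h=K^0(S) \otimes \cO_{T,h}$, that is, it is a rational function regular at $h$.
Since the push-forward commutes with localization and with the restriction to $H$, the second statement follows from the first.
\end{proof}

\begin{rem}
The first statement is the conclusion of the equivariant quantum Lefschetz theorem \cite[Theorem 1.6]{Guere}, and it replaces that intermediate result in what follows.
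The hypotheses are different, and neither statement contains the other.
In \cite{Guere}, the target may be an orbifold and $\cN$ need not be globally generated, but conditions are imposed on the stable maps fixed by $H$.
\end{rem}

\section{K-theoretic Gromov--Witten theory of loop hypersurfaces}\label{KGW}
\subsection{Symmetries of the loop polynomial}\label{loop}
Let $d \geq 2$ and let $X \subset \PP^N$ be a smooth hypersurface with equation
$$W = x_0^{d-1}x_1+\dotsb+x_{N-1}^{d-1}x_N+x_N^{d-1}x_0.$$
For $0 \leq i \leq N+1$, we set $u_i:=\sum_{l=0}^{i-1}(1-d)^l$, so that $u_0=0$ and
\begin{equation}\label{weights}
(d-1)u_i+u_{i+1}=1, \qquad 1-d\,u_i=(1-d)^i.
\end{equation}
Let $q$ be any positive divisor of $u_{N+1}$.
It is coprime to $d-1$, because $u_{N+1} \equiv 1$ modulo $d-1$.

Let $T=(\CC^*)^N \times \CC^*$, with coordinates $(t_1,\dotsc,t_N,w)$, and put $t_0:=1$.
It acts on $P=\PP^N$ by $[x_0:\dotsb:x_N] \mapsto [t_0x_0:\dotsb:t_Nx_N]$.
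We linearize $\cN=\cO(d)$ so that a monomial $\prod x_i^{a_i}$ of degree $d$ has character $w\prod t_i^{-a_i}$.
The last factor of $T$ is then the group of dilations.
Consider the cyclic subgroup of order $q$
$$H := \left\lbrace h_\zeta ~:~ \zeta^q=1 \right\rbrace \subset T, \qquad h_\zeta := (\zeta^{u_1},\dotsc,\zeta^{u_N},\zeta).$$
By the first equality in \eqref{weights} and since $u_{N+1} \equiv u_0$ modulo $q$, every monomial of $W$ is $H$-invariant.

\subsection{Traces and congruences}
Let $g$, $n$, $\beta$ be non-negative integers and let $A$ be any class in $K^0(T,\cM_{g,n}(\PP^N,\beta))$.
For instance, $A$ can be a product of integer powers of cotangent lines $\Psi_i$ and of classes $\ev_i^*\alpha_i$ with $\alpha_i \in K^0(T,\PP^N)$.
We use the same letter for its restriction to $\cM_{g,n}(X,\beta)$.
The twisted invariant
$$\Phi_A := \chi^T\left(A \otimes \cO^\tw\right) \in \CC(t_1,\dotsc,t_N,w)$$
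is by definition a sum over the localization graphs of $\PP^N$ described in \cite{GP}.

\begin{thm}\label{main}
Assume $2g<\varphi(q)$ and let $\zeta$ be a primitive $q$-th root of unity.
Then, for all $n$, $\beta$, and $A$, the function $\Phi_A$ is regular at $h_\zeta$ and
$$\tr_{h_\zeta} \chi^H\left(A \otimes \cO^\vir_{\cM_{g,n}(X,\beta)}\right) = \Phi_A(\zeta^{u_1},\dotsc,\zeta^{u_N},\zeta).$$
When $2g-2+n>0$, the regularity and the equality already hold for the push-forwards to $\Mbar_{g,n}$, in $K^0(\Mbar_{g,n}) \otimes \CC$.
\end{thm}

\begin{proof}
The span $V$ of $x_0^d,\dotsc,x_N^d$ is $T$-stable and generates $\cO(d)$.
By the second equality in \eqref{weights}, the element $h_\zeta$ acts on $x_i^d$ by $\zeta^{(1-d)^i}$.
This root of unity has order $q$, as $q$ is coprime to $d-1$.
Hence Theorem \ref{Lefschetz} applies.
\end{proof}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 2.6]{Guere}.
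The groups considered there are among ours, and $2g<p-1$ implies $2g<\varphi(q)$ for any prime factor $p$ of $q$.
The formula there is written on the subtorus $\lbrace w=t_0^{d-1}t_1 \rbrace \simeq (\CC^*)^N$, which contains $H$.
Each graph contribution restricts to this subtorus.
Indeed, $\cO(d)$ has no $H^1$ on the edges, so that $w$ occurs in denominators only through the characters $t_i^d/w$ at the vertices, and these remain non-trivial.
The restricted sum is then regular at $h_\zeta$, with the same value as $\Phi_A$.
\end{rem}

The congruences follow by averaging, as in \cite[Corollary 2.9]{Guere}.

\begin{cor}\label{congruence}
Assume that $q$ is prime and $2g<q-1$.
Then, for all $n$, $\beta$, and $A$, the sum of $\Phi_A(h_\zeta)$ over the primitive $q$-th roots of unity is an integer, and
$$\chi\left(A \otimes \cO^\vir_{\cM_{g,n}(X,\beta)}\right) \equiv -\sum_{\zeta^q=1,~\zeta \neq 1} \Phi_A(h_\zeta) \pmod q.$$
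\end{cor}

\begin{proof}
The sum of the traces of all elements of $H$ on a virtual representation is $q$ times the multiplicity of the trivial representation.
We apply this to $\chi^H(A \otimes \cO^\vir_{\cM_{g,n}(X,\beta)})$.
The trace of the identity is the left-hand side, and the other traces are given by Theorem \ref{main}.
\end{proof}

\subsection{Examples of the quintic threefold and of the plane cubic}

\begin{exa}
For $d=5$ and $N=4$, we have
$$(u_0,\dotsc,u_5)=(0,1,-3,13,-51,205) \quad \textrm{and} \quad 205=5 \cdot 41.$$
Every class in $K^0(\PP^4)$ has an equivariant lift, and all smooth quintic threefolds are deformation equivalent.
Thus Corollary \ref{congruence} determines their KGW invariants with ambient insertions in every degree, modulo $41$ for $g \leq 19$ and modulo $205$ for $g \leq 1$.
For the loop quintic, Theorem \ref{main} also gives the traces of the elements of order $205$ for $g \leq 79$.
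\end{exa}

\begin{exa}
The inequality in Theorem \ref{main} cannot be relaxed to $2g \leq \varphi(q)$.
Take $d=3$, $N=2$, $q=3$, and $(g,n,\beta)=(1,1,0)$, so that $\cM=\Mbar_{1,1} \times \PP^2$.
Let $A$ be the pull-back of the class of the point $[0:1:0]$.
On the subtorus $w=t_1$, we have
$$\Phi_A = (1-t_1^2) \cdot \chi\left(\Mbar_{1,1}, \frac{(1-t_1\EE)(1-t_1t_2^{-1}\EE)}{1-t_1^2\,\EE}\right).$$
The Hilbert series of modular forms is $\sum_{k \geq 0} \chi(\Mbar_{1,1},\EE^k)z^k=(1-z^4)^{-1}(1-z^6)^{-1}$, so this function differs by a Laurent polynomial from
$$\frac{(1-t_1^2)(1-t_1^{-1})(1-t_1^{-1}t_2^{-1})}{(1-t_1^8)(1-t_1^{12})}.$$
It has a pole along the divisor $\lbrace t_1=\zeta \rbrace$, which passes through $h_\zeta$.
Here all stable maps are constant, so the hypothesis on eigenvalues in Theorem \ref{Lefschetz} is needed even when every stable component of every fixed map is contracted.
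\end{exa}

\end{document}
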